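\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\rr}{R^\times}
\newcommand{\asq}{(R^\times\otimes R^\times)_\sigma}
\newcommand{\tors}{\mathrm{Tor}_1^{\z}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\dt}{\mathrm{det}_\ast}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\arr}{\rightarrow}
\newcommand{\mt}{\mapsto}
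\newcommand{\se}{\subseteq}

\begin{document}

\title[Bloch-Wigner exact sequence]{A short proof of the Bloch-Wigner exact sequence over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mirzaii's Bloch-Wigner exact sequence, which relates the
indecomposable $K_3$ of a local ring to its Bloch group. The proof applies whenever the
residue field has more than nine elements, so the fields with $16$ and $32$ elements are
no longer exceptions. Its main tool is a complex on which the cross-ratio is a cocycle in
every rank. This makes injective stability for the third homology of general linear groups
unnecessary.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Bloch-Wigner exact sequence describes the groups $K_2(R)$ and
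$K_3^\ind(R)=\coker(K_3^M(R)\arr K_3(R))$ of a commutative ring $R$ in terms of
cross-ratios. The pre-Bloch group $\ppp(R)$ has generators $[a]$, where $a,1-a\in\rr$,
and relations
\begin{equation}\label{five}
[a]-[b]+\bigg[\frac{b}{a}\bigg]-\bigg[\frac{1-a^{-1}}{1-b^{-1}}\bigg]
+\bigg[\frac{1-a}{1-b}\bigg]=0,
\end{equation}
where $a,1-a,b,1-b,a-b\in\rr$. Let $\Sigma_2=\{1,\sigma\}$ act on $\rr\otimes\rr$ by
$\sigma(a\otimes b)=-b\otimes a$, and denote coinvariants by a subscript $\sigma$. The
Bloch group $B(R)$ is the kernel of
\[
\lambda:\ppp(R)\arr\asq,\qquad [a]\mt a\otimes(1-a).
\]

Bloch and Wigner treated algebraically closed fields of characteristic zero (see
\cite{DS}), Suslin all infinite fields \cite{Su}, and Hutchinson finite fields \cite{Hu}.
Mirzaii and Mokari shortened the last part of Suslin's proof and extended the result to
rings with many units \cite{MM}. Mirzaii \cite[Theorem~6.1]{Mi} then considered a local
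ring $R$ with residue field $k$. He assumed that $|k|>9$, and also that $|k|\neq16,32$
unless $R$ is a domain or an algebra over a field. His theorem gives an exact sequence
\[
T_R\arr K_3^\ind(R)\arr\ppp(R)\overset{\lambda}{\arr}\asq\arr K_2(R)\arr0,
\]
in which $T_R$ is built from the group $\mu(R)$ of roots of unity. If a homomorphism from
$R$ to a field is injective on $\mu(R)$, then the first map is injective and
$T_R\simeq\tors(\mu(R),\mu(R))^\sim$. As in \cite[\S4]{MM}, this is the middle term of the
unique non-split extension
\[
0\arr\tors(\mu(R),\mu(R))\arr\tors(\mu(R),\mu(R))^\sim\arr\z/2\arr0
\]
when the $2$-primary part $\mu_{2^\infty}(R)$ is finite and nontrivial, and it is
$\tors(\mu(R),\mu(R))$ otherwise.

Here we prove all of this under the sole assumption $|k|>9$ (Theorem~\ref{main}). We keep
Suslin's plan of starting from the action of $\GL_2$ on the projective line. Compared with
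\cite{Su}, \cite{MM} and \cite{Mi}, there are three simplifications.

First, those proofs extend the cross-ratio map from $H_3(\GL_2)$ to $H_3(\GL_3)$ by a
separate study of the projective plane \cite[\S3]{Su}, and then need the stability theorem
$H_3(\GL_3)\simeq H_3(\GL)$. We define the map in all ranks at once, and its compatibility
with stabilization comes from the boundary of a single generator
(Proposition~\ref{rho}). Second, we identify the differential that cuts out $B(R)$ by
evaluating a cocycle on a tetrahedron, where only two terms survive (Lemma~\ref{delta}).
This replaces several pages of matrix calculations in \cite[Lemma~1.7]{Mi}. Third, one
count with finite subgroups of $\SL_2(R)$ shows both that $T_R$ injects and that its
extension does not split.

The complex used for the first point is a variant of the bi-Grassmannian complex of
\cite{BMS} and \cite{Go}. Goncharov used that complex to extend classes from $\GL_n$ to
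larger groups over infinite fields, and Nori and Srinivas used a related one to obtain
Suslin's theorem with rational coefficients \cite[\S10]{NSr}. Our variant records the
summand that has been divided out. This makes it exact in low degrees, integrally and for
finite $k$. Other borrowed ideas are credited where they occur. Besides standard facts on
group homology \cite{Br} and Chern classes, we quote only the general properties of
$K$-groups listed in Section~\ref{K} and Green's theorem on Brauer characters.

From now on $R$ is a commutative local ring whose residue field $k$ has more than nine,
hence at least eleven, elements. We write $\GL_n$, $\GL$ and $\SL$ for the groups over
$R$, and $H_j(G)$ for $H_j(G,\z)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The complex of points in general position}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

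Let $V$ be a free $R$-module of rank $n\geq2$ and let $\bar V=V\otimes_Rk$. A \emph{point}
of $V$ or of $\bar V$ is a direct summand of rank one. We often denote a point by a
generator, and a bar denotes reduction to $\bar V$.

Let $S$ be a finite set of points of $\bar V$. A \emph{flat} of $S$ is a subspace spanned
by at most $n-1$ points of $S$. A point is \emph{free from $S$} if it lies in no flat of
$S$. A tuple $(x_0,\dots,x_l)$ of points of $V$ is \emph{$S$-generic} if each $\bar x_i$
is free from $S\cup\{\bar x_j:j\neq i\}$. The Steinitz exchange property, applied to one
entry of a tuple $z$ at a time, gives the following rule.
\begin{equation}\label{exchange}
\text{If $z$ is $(S\cup\{p\})$-generic and $p$ is free from $S$, then $p$ is free from
$S\cup\bar z$.}
\end{equation}

For $l\geq-1$ let $C_l(V,S)$ be the free abelian group on the $S$-generic $(l+1)$-tuples.
These groups form a complex, whose differential $\partial$ is the alternating sum of the
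deletions of one entry. When $S$ is empty we speak of \emph{generic} tuples and write
$C_\bullet(V)$. Its groups of cycles are denoted by $Z_l$.

We say that $S$ has \emph{level $t$} if it can be listed, with repetitions allowed, as
$p_1,q_1,\dots,p_t,q_t$, where each $q_i$ lies in a flat of the points listed before it.
In particular $q_1=p_1$.

\begin{lem}\label{free}
If $S$ has at most six points, or has level $t\leq4$, then some point is free from $S$.
\end{lem}
\begin{proof}
For $|S|\leq6$ we use induction on $n$, starting from the trivial case $n=1$. We may
assume $S\neq\emptyset$. Choose $s\in S$ and put $S'=S-\{s\}$. By induction some point of
$\bar V/s$ is free from the image of $S'$. It corresponds to a projective line $\ell$
through $s$. A flat of $S$ containing $s$ is spanned by $s$ and at most $n-2$ points of
$S'$, so it meets $\ell$ only in $s$. Every other flat of $S$ lies in a maximal flat of
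$S'$, and a flat that misses $s$ has at most one point on $\ell$. Since $\ell$ has at least
eleven points besides $s$, it suffices that
\begin{equation}\label{ten}
\text{at most ten maximal flats of $S'$ miss $s$.}
\end{equation}
This holds because $|S'|\leq5$ and $\binom{5}{i}\leq10$ for all $i$.

In the remaining case $t=4$ and the seven points $p_1,p_2,q_2,\dots,p_4,q_4$ are distinct,
which forces $n\geq3$. If $n\geq5$, take a point outside the span of $p_1,\dots,p_4$. If
$n=3$ or $4$, repeat the above argument with $s=q_4$. As $s$ lies in a flat of $S'$,
condition \eqref{ten} holds if $S'$ has at most eleven maximal flats.

For $n=3$ the points $p_1,p_2,q_2$ determine one line. The points $p_3$, $q_3$, $p_4$ add
at most $3$, $2$, $5$ lines respectively, because $q_3$ is collinear with two earlier
points. For $n=4$ every flat of $S'$ lies in the span of $p_1,p_2,p_3$, or in one of the
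ten spans of $p_4$ with two other points.
\end{proof}

The next proof is a form of an argument of Kerz \cite[Theorem~3]{Ke}, in which we keep
track of the level of $S$ instead of its size.

\begin{prp}\label{exact}
We have $H_l(C_\bullet(V))=0$ for $l\leq3$.
\end{prp}
\begin{proof}
We show by descending induction on $t$ that $H_l(C_\bullet(V,S))=0$ if $S$ has level $t$
and $l\leq3-t$. For $t\geq5$ there is nothing to prove. For $t\leq4$ choose a point $v$
with $\bar v$ free from $S$. Call an entry $x_i$ of an $S$-generic tuple \emph{bad} if
$\bar x_i$ is not free from $S\cup\{\bar v\}\cup\{\bar x_j:j\neq i\}$. The tuples whose bad
entries are all among the last $j$ span a subcomplex $\FF_j$. By \eqref{exchange},
$z\mt(v,z)$ is a null-homotopy of the inclusion of $\FF_0=C_\bullet(V,S\cup\{\bar v\})$.

Let $j\geq1$. Again by \eqref{exchange}, a basis of $\FF_j/\FF_{j-1}$ consists of the
tuples $(z,y)$, where $y=(y_1,\dots,y_j)$ is an $S$-generic tuple in which $y_1$ is bad,
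and $z$ is $S_y$-generic for $S_y=S\cup\{\bar v\}\cup\bar y$. Deleting an entry of $y$
leads into $\FF_{j-1}$, so
\[
H_l(\FF_j/\FF_{j-1})\simeq\textstyle\bigoplus_yH_{l-j}(C_\bullet(V,S_y)).
\]
Appending $\bar y_2,\bar y_2,\dots,\bar y_j,\bar y_j,\bar v,\bar y_1$ to the list for $S$
shows that $S_y$ has level $t+j$. Hence these groups vanish for $l\leq3-t$. In this range
the zero map $H_l(\FF_0)\arr H_l(C_\bullet(V,S))$ is therefore surjective.
\end{proof}

\begin{rem}
Counting points alone is not enough. The projective planes over $\F_{11}$ and $\F_{13}$
contain sets of $7$ and $8$ points, respectively, from which no point is free
\cite[Table~1]{BD}. So the estimate $c_3(R)\geq9$ of \cite[Example~4.3(iv)]{Mi}, from which
the case $n=3$ is deduced there, fails for these two residue fields.
Proposition~\ref{exact} covers them.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
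\section{Homology of the stabilizers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The use of partial sums in the next proof goes back to Nesterenko and Suslin \cite{NS},
and the element $s$ is Schlichting's \cite{Sc}.

\begin{lem}\label{affine}
Let a group $L$ act on the additive group of an $R$-module $U$. Suppose that the center of
$L$ contains a copy of $\rr$ which acts by scalar multiplication. Then
$H_j(L)\arr H_j(U\rtimes L)$ is an isomorphism for $j\leq3$.
\end{lem}
\begin{proof}
There are $u_1,\dots,u_4\in R$ such that $u_I=\sum_{i\in I}u_i$ is a unit for every
nonempty $I\se\{1,2,3,4\}$. Indeed, if $k$ has characteristic $2$, lift four elements
independent over $\F_2$. In characteristic $3$ take $1,1,u,u$ with $\bar u\notin\F_3$.
Otherwise take $1,1,1,1$. The element
\[
s=-\textstyle\sum_{I\neq\emptyset}(-1)^{|I|}\langle u_I\rangle\in\z[\rr]
\]
has augmentation $1$. We claim that it annihilates $H_j(U)$ for $1\leq j\leq3$.

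Multiplication by $u_I$ is the composite of $(u_1,\dots,u_4):U\arr U^4$, the projector
$p_I:U^4\arr U^4$ onto the coordinates in $I$, and the sum $U^4\arr U$. Let
$N=\z\oplus N_{>0}$ be the normalized bar complex computing $H_\ast(U)$. By the
Eilenberg-Zilber theorem $N^{\otimes4}$ computes $H_\ast(U^4)$. On this complex
$\sum_I(-1)^{|I|}p_I$ is the projector onto $N_{>0}^{\otimes4}$, which is zero in degrees
below $4$. The term $I=\emptyset$ vanishes in positive degrees, and the claim follows.

Central elements act trivially on $H_i(L,H_j(U))$, so $s$ acts on this group as the
identity. The group is therefore zero for $1\leq j\leq3$, and the Lyndon-Hochschild-Serre
spectral sequence gives the result.
\end{proof}

Let $M$ be a $G$-module and let a subgroup $H$ fix $x\in M$. For $u\in H_j(H)$ we denote by
$u\cdot x\in H_j(G,M)$ the image of $u$ under the map induced by $\z\arr M$, $1\mt x$. This
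is additive in $u$ and in $x\in M^H$, and $u\cdot x=(gug^{-1})\cdot gx$ for $g\in G$.

The group $\GL_n$ is transitive on generic $m$-tuples for $m\leq n+1$. For $m\leq n$ the
stabilizer of the tuple of points $(e_1,\dots,e_m)$ is $M_{m,n-m}(R)\rtimes G_m$, where
$G_m=(\rr)^m\times\GL_{n-m}$. So Shapiro's lemma and Lemma~\ref{affine} give, for $j\leq3$,
\begin{equation}\label{shapiro}
H_j(G_m)\simeq H_j(\GL_n,C_{m-1}(R^n)),\qquad u\mt u\cdot(e_1,\dots,e_m).
\end{equation}

For a unit $a$, let $a_i$ be the diagonal matrix with $a$ in position $i$ and $1$ in the
other positions. We define $b_i$ and $c_i$ likewise. For commuting elements $g_1,\dots,g_j$
of a group $G$, let $\cc(g_1,\dots,g_j)\in H_j(G)$ be the image of the standard generator
of $H_j(\z^j)$ under the homomorphism that they define. Recall that $\cc$ identifies
$\bigwedge^2A$ with $H_2(A)$ when $A$ is abelian.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
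\section{The general linear group of rank 2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $G=\GL_2$, $C_\bullet=C_\bullet(R^2)$, and $T_2$ is the diagonal subgroup,
on which $\sigma$ acts by exchanging the entries. The orbit of a generic quadruple is
determined by its cross-ratio
\[
\mathrm{cr}(v_0,v_1,v_2,v_3)=
\frac{\det(v_0,v_3)\det(v_1,v_2)}{\det(v_0,v_2)\det(v_1,v_3)}.
\]
The five faces of $(e_1,e_2,e_1+e_2,e_1+ae_2,e_1+be_2)$ have the cross-ratios
\begin{equation}\label{list}
\frac{1-a}{1-b},\qquad\frac{1-a^{-1}}{1-b^{-1}},\qquad\frac{b}{a},\qquad b,\qquad a.
\end{equation}
Since $Z_2\simeq C_3/\partial C_4$, it follows that $H_0(G,Z_2)=\ppp(R)$. The sequences
$0\arr Z_l\arr C_l\arr Z_{l-1}\arr0$ have connecting maps, whose composite we call
\[
\rho_2:H_3(G)\arr H_2(G,Z_0)\arr H_1(G,Z_1)\arr H_0(G,Z_2)=\ppp(R).
\]

Let $C'$ be the complex $C_2\arr C_1\arr C_0$. Its homology is $\z$ in degree $0$ and $Z_2$
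in degree $2$, so there is an exact sequence
\begin{equation}\label{les}
H_3(G,C')\arr H_3(G)\overset{\rho_2}{\arr}\ppp(R)\overset{\delta}{\arr}H_2(G,C')
\arr H_2(G)\arr0.
\end{equation}
By \eqref{shapiro}, for $q\leq3$ the $q$-th row of the spectral sequence
$E^1_{p,q}=H_q(G,C'_p)\Rightarrow H_{p+q}(G,C')$ is
\[
H_q(T_2)\xleftarrow{\ \sigma-1\ }H_q(T_2)\longleftarrow H_q(\rr).
\]
The right-hand map is induced by the scalar matrices and is injective. For $q\leq1$ the row
is exact in the middle. Hence $H_3(G,C')$ comes from the subcomplex $C_1\arr C_0$, and
\begin{equation}\label{h2}
H_2(G,C')=H_2(T_2)_\sigma=H_2(\GL_1)\oplus\asq,
\end{equation}
where $a\otimes b$ corresponds to $\cc(a_1,b_2)$.

\begin{lem}\label{delta}
The second component of $\delta$ in \eqref{h2} is $\lambda$, and $\ker(\delta)=B(R)$.
\end{lem}
\begin{proof}
A \emph{frame} of a generic tuple $(x_0,\dots,x_p)$, $0\leq p\leq2$, consists of a
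generator $\omega$ of $\bigwedge^2_RR^2$ and generators $w_i$ of $x_i$, such that
$w_i\wedge w_j=\omega$ for $i<j$. Frames exist and restrict to faces. The \emph{ratio}
$\phi'/\phi=(\alpha,\beta)$ of two frames of a tuple is defined by $w_0'=\alpha w_0$ and
$\omega'=\alpha\beta\omega$. If $p=1$, then $w_1'=\beta w_1$, so the ratio on the face
$(x_1)$ is $(\beta,\alpha)$. If $p=2$, the ratio is $(\alpha,\alpha)$ on every face.

Let $\tilde C_{p,q}$ be the free abelian group on the symbols $(x;\phi_0,\dots,\phi_q)$,
where $x$ is a generic $(p+1)$-tuple and the $\phi_i$ are frames of $x$. The total
differential is $\partial+(-1)^p\partial'$, where $\partial'$ is the alternating sum of the
deletions of one frame. For fixed $x$ we have a standard resolution of $\z$. So forgetting
frames is an equivariant quasi-isomorphism $\tilde C\arr C'$.

Define an invariant $2$-cochain $f$ on $\tilde C$ with values in $\asq$. It is zero on
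$\tilde C_{2,0}$, and if $\phi_1/\phi_0=(\alpha,\beta)$ and
$\phi_2/\phi_1=(\alpha',\beta')$, then
\[
f(x_0;\phi_0,\phi_1,\phi_2)=\alpha\otimes\beta',\qquad
f(x_0,x_1;\phi_0,\phi_1)=\alpha\otimes(\beta/\alpha).
\]
This is a cocycle. Its coboundary vanishes on $\tilde C_{0,3}$ by bilinearity, and on
$\tilde C_{2,1}$ because there $\alpha=\beta$. On $\tilde C_{1,2}$ it equals
\[
(\beta\otimes\alpha'-\alpha\otimes\beta')+
\big(\alpha\otimes(\beta'/\alpha')+\alpha'\otimes(\beta/\alpha)\big)=0.
\]
Thus $f$ defines a map $H_2(G,C')\arr\asq$. The matrix $\diag(\alpha,\beta)$ changes a
frame of $(e_1)$ by the ratio $(\alpha,\beta)$. So the map kills $H_2(\GL_1)$ and sends
$\cc(a_1,b_2)=[a_1|b_2]-[b_2|a_1]$ to $a\otimes b$. It is the second projection in
\eqref{h2}.

Now put $b=1-a$ and $\omega=e_1\wedge e_2$. The vectors $v_0=e_1$, $v_1=e_1+be_2$,
$v_2=e_1+e_2$, $v_3=e_2$ define a quadruple $x$ of cross-ratio $a$. We indicate deleted
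entries by superscripts. The following table gives a frame $\phi_i$ of each face $x^i$.
\[
\begin{array}{c|c|cccc}
 & & x_0 & x_1 & x_2 & x_3\\ \hline
\phi_0 & a\omega  &      & v_1 & v_2  & av_3\\
\phi_1 & \omega   & v_0  &     & v_2  & v_3\\
\phi_2 & b\omega  & v_0  & v_1 &      & bv_3\\
\phi_3 & ab\omega & av_0 & v_1 & bv_2 &
\end{array}
\]
The class $\delta[a]$ is represented by $\partial x$, which lifts to the cycle
\[
\sum_i(-1)^i(x^i;\phi_i)+\sum_{i<j}(-1)^{i+j}(x^{ij};\phi_i,\phi_j)
-\sum_{i<j<l}(-1)^{i+j+l}(x^{ijl};\phi_i,\phi_j,\phi_l).
\]
The cochain $f$ vanishes on the first sum, and on every term whose first two frames have
the same vector at its first point. It also vanishes on $(x_3;\phi_0,\phi_1,\phi_2)$, where
$\phi_2/\phi_1=(b,1)$. This leaves $-(x_0,x_1;\phi_2,\phi_3)$ and $(x_0,x_2;\phi_1,\phi_3)$,
with ratios $(a,1)$ and $(a,b)$. Hence
\[
f(\delta[a])=-a\otimes a^{-1}+a\otimes(b/a)=a\otimes(1-a).
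\]

Finally, $H_2(\GL_1)$ injects into $H_2(G)$, because the determinant is a retraction. By
\eqref{les} it meets the image of $\delta$ trivially, so $\ker(\delta)=\ker(\lambda)$.
\end{proof}

For an abelian group $A$ put $\GM_2(A)=A^2\rtimes\Sigma_2$. Let $M\se H_3(A^2)$ be the sum
of the K\"unneth terms $H_i(A)\otimes H_{3-i}(A)$. Then $H_3(A^2)/M=\tors(A,A)$, which
defines the action of $\sigma$ on the latter group. Set
\[
\TT(A)=\coker\big(M\oplus H_3(\Sigma_2)\arr H_3(\GM_2(A))\big),\qquad T_R=\TT(\rr).
\]
This is the group $T_R$ of \cite[\S4]{MM}. The next lemma also comes from there, and we
include its proof.

\begin{lem}\label{monomial}
Let $\mu$ be the torsion subgroup of $A$. There is a natural exact sequence
\[
0\arr\tors(\mu,\mu)_\sigma\arr\TT(A)\arr
H_1(\Sigma_2,\mu_{2^\infty}\otimes\mu_{2^\infty})\arr0.
\]
Moreover $H_3(\GM_2(A))=\FF_1\oplus H_3(\Sigma_2)$, where $\FF_\bullet$ is the filtration
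given by the spectral sequence $E^2_{p,q}=H_p(\Sigma_2,H_q(A^2))$.
\end{lem}
\begin{proof}
Passing to a direct limit, we may assume that $A$ is a finite sum of cyclic groups $A_i$.
Induced modules have no higher homology. So for $p>0$ we have $E^2_{p,1}=0$ and
$E^2_{p,2}=\bigoplus_iH_p(\Sigma_2,A_i\otimes A_i)$, where $\sigma$ acts by $-1$. Thus
$E^2_{1,2}$ is the sum of the kernels of $2$ on the groups $A_i\otimes A_i$, and it does
not change when $A$ is replaced by $\mu_{2^\infty}$.

The group $E^2_{2,2}=\bigoplus_i(A_i\otimes A_i)/2$ is generated by classes induced by
homomorphisms $\z\arr A$. Since $H_3(\z^2)=0$, the differential $d^2$ vanishes on it. As
$E^2_{4,0}=0$ too, we obtain an exact sequence
$0\arr H_3(A^2)_\sigma\arr\FF_1\arr E^2_{1,2}\arr0$. Here $\FF_1=\FF_2$ is the kernel of
the split surjection onto $H_3(\Sigma_2)$. It remains to divide by $M$ and to note that
$\tors(A,A)=\tors(\mu,\mu)$.
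\end{proof}

We identify $\GM_2=\GM_2(\rr)$ with the group of monomial matrices in $G$.

\begin{prp}\label{rank2}
{\rm (i)} The sequence $H_3(\GM_2)\arr H_3(\GL_2)\overset{\rho_2}{\arr}B(R)\arr0$ is exact.
In $H_3(\GL_2)$, the image of $H_3(\Sigma_2)$ lies in that of $H_3(\GL_1)$.
\par {\rm (ii)} The map $H_2(T_2)\arr H_2(\GL_2)$ is surjective, and
$a\otimes b\mt\cc(a_1,b_2)$ induces an isomorphism
$\coker(\lambda)\simeq H_2(\GL_2)/H_2(\GL_1)$.
\end{prp}
\begin{proof}
Part (ii) and the fact that $\rho_2$ has image $B(R)$ follow from \eqref{les}, \eqref{h2}
and Lemma~\ref{delta}. The group $\Sigma_2$ fixes the vector $e_1+e_2$, so it is conjugate
to a subgroup of $\left(\begin{smallmatrix}1&R\\0&\rr\end{smallmatrix}\right)$.
Lemma~\ref{affine} now gives the claim on $H_3(\Sigma_2)$.

Let $Y\se C'$ be the $\GM_2$-subcomplex spanned by $(e_1)$, $(e_2)$, $(e_1,e_2)$ and
$(e_2,e_1)$. By \eqref{shapiro}, $H_q(\GM_2,Y_p)=H_q(T_2)\simeq H_q(G,C_p)$ for $p\leq1$
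and $q\leq3$. Since $H_3(G,C')$ comes from $C_1\arr C_0$, the map
$H_3(\GM_2,Y)\arr H_3(G,C')$ is surjective. But $Y$ consists of the first two terms of the
periodic free resolution of $\z$ over $\Sigma_2$. So the image of $H_3(\GM_2,Y)$ in
$H_3(\GM_2)$ is $\FF_1$, and by \eqref{les} the kernel of $\rho_2$ is the image of $\FF_1$.
This contains the image of $H_3(\GL_1)$, hence that of $H_3(\Sigma_2)$. It is therefore the
image of $H_3(\GM_2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General linear groups of higher rank}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We come to the main construction.

\begin{prp}\label{rho}
For the nonzero free modules $V$ of finite rank there are homomorphisms
$\rho_V:H_3(\GL(V))\arr\ppp(R)$, compatible with isomorphisms of modules, with the
following properties.
\par {\rm (i)} In rank one $\rho_V=0$, and $\rho_{R^2}=\rho_2$.
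\par {\rm (ii)} If $V$ has rank at least two and $P$ is the stabilizer of a point $L$, then
the restriction of $\rho_V$ to $H_3(P)$ is the composite of $H_3(P)\arr H_3(\GL(V/L))$ and
$\rho_{V/L}$.
\end{prp}
\begin{proof}
For $l\geq-1$ put
\[
D_l(V)=\textstyle\bigoplus_WC_l(V/W),
\]
where $W$ runs through the direct summands of $V$ of corank at least two. We write
generators as $(W;x_0,\dots,x_l)$, and as $(W)$ when $l=-1$. Let $W_i\se V$ be the preimage
of $x_i$, and define
\[
d(W;x_0,\dots,x_l)=\sum_i(-1)^i\Big((W;x_0,\dots,\widehat{x_i},\dots,x_l)
-(W_i;x_0,\dots,\widehat{x_i},\dots,x_l)\Big).
\]
In the second term the remaining points are projected to $V/W_i$, where they are again
generic. That term is omitted if $V/W_i$ has rank one. Deletions and projections at two
different entries commute, so $d^2=0$.

Filter $D_\bullet=D_\bullet(V)$ by the corank of $W$. The quotients are sums of complexes
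$C_\bullet(V/W)$, so $H_l(D_\bullet)=0$ for $l\leq3$ by Proposition~\ref{exact}.

Define a $\GL(V)$-invariant map $D_3\arr\ppp(R)$ by sending $(W;x)$ to $[\mathrm{cr}(x)]$
if $W$ has corank two, and to $0$ otherwise. We check that it kills the boundary of each
generator of $D_4$. In corank two this is \eqref{five}, and in corank at least four it is
trivial. In corank three we may choose a basis in which the five points are
\[
e_1+e_2+e_3,\qquad e_1+ae_2+be_3,\qquad e_1,\qquad e_2,\qquad e_3.
\]
Projecting from each point in turn gives exactly the cross-ratios \eqref{list}. So we
obtain \eqref{five} again.

Let $Z'_l$ denote the cycles of $D_\bullet$ and let $G=\GL(V)$. Since
$Z'_2\simeq D_3/dD_4$, the connecting maps and the cross-ratio give a homomorphism
\[
\Phi_V:H_3(G,D_{-1})\arr H_2(G,Z'_0)\arr H_1(G,Z'_1)\arr H_0(G,Z'_2)\arr\ppp(R).
\]
It vanishes on the image of $H_3(G,D_0)$. The generator $(0)$, given by $W=0$, is fixed by
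$G$, and we put
\[
\rho_V(u)=\Phi_V(u\cdot(0)).
\]
In rank one $D_\bullet=0$ and in rank two $D_\bullet=C_\bullet(V)$, which gives (i).

For (ii), let $u\in H_3(P)$. The generator $(0;L)\in D_0$ is fixed by $P$. In rank two its
boundary is $(0)$, so $\rho_V(u)=0$. In higher rank its boundary is $(0)-(L)$, so
$\rho_V(u)=\Phi_V(u\cdot(L))$. The summands $W\supseteq L$ span a $P$-subcomplex isomorphic
to $D_\bullet(V/L)$, with the same cross-ratio map, in which $(L)$ corresponds to $(0)$.
The claim follows from the naturality of connecting maps.
\end{proof}

Let $r:\GL\arr\SL$ be the homomorphism $g\mt\diag(\det(g)^{-1},g)$.

\begin{cor}\label{stable}
The map $\rho_2$ extends to a homomorphism $\rho:H_3(\GL)\arr\ppp(R)$ which vanishes on the
homology of the diagonal subgroups and satisfies $\rho\circ r_\ast=\rho$.
\end{cor}
\begin{proof}
Property (ii) for $L=Re_{n+1}$ shows that the maps $\rho_{R^n}$ are compatible with
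stabilization. For $L=Re_1$ it gives $\rho\circ r_\ast=\rho$ and, by induction on $n$, the
vanishing on diagonal subgroups.
\end{proof}

We also need generators of $H_3(\GL)$. The use of a collinear triple in the next proof is
taken from \cite[\S3]{Mi08}.

\begin{prp}\label{descent}
For $n\geq3$ the map $H_3(\rr\times\GL_{n-1})\arr H_3(\GL_n)$ is surjective, and the map
$H_2(\GL_{n-1})\arr H_2(\GL_n)$ is bijective.
\end{prp}
\begin{proof}
Put $G=\GL_n$ and $C_\bullet=C_\bullet(R^n)$. We use \eqref{shapiro} and the isomorphisms
$\det:H_1(\GL_m)\simeq\rr$ freely. Consider the cycles
\[
\xi=\partial(e_1,e_2),\qquad\zeta=\partial(e_1,e_2,e_3),\qquad
z=(e_2,e_1+e_2)-(e_1,e_1+e_2)+(e_1,e_2).
\]

\emph{Step 1. The map $H_j(G,Z_1)\arr H_j(G,C_1)$ is injective for $j=0,1$.}
Generic quintuples exist by Lemma~\ref{free}, and their boundaries represent $1$ in
$H_0(G,C_3)=\z$. So $H_0(G,Z_2)=0$, and $H_j(G,C_2)\arr H_j(G,Z_1)$ is surjective for
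$j=0,1$. In particular $H_0(G,Z_1)$ is generated by $\zeta$, which maps to
$1\in\z=H_0(G,C_1)$.

Likewise $H_1(G,Z_1)$ is generated by the classes $a_i\cdot\zeta$. Appending or prefixing
$e_3$ to the terms of $z$, we have $z=\partial(z,e_3)=\partial(e_3,z)$. The three terms of
$z$ lie in one orbit of the upper left $\GL_2$, which commutes with $a_i$ for $i\geq3$.
Hence for $i\geq3$
\[
a_i\cdot\zeta=a_i\cdot z=a_3\cdot z=a_3\cdot\partial(e_3,e_1,e_2)=a_1\cdot\zeta,
\]
where the second and the fourth equality come from permuting coordinates. So every class
has the form $a_2\cdot\zeta+b_3\cdot\zeta$. Its image in $H_1(G,C_1)=(\rr)^3$ is
$(a,a,b/a)$, which is trivial only if $a=b=1$.

\emph{Step 2.} Let $j=1$ or $2$. By Step 1, $H_j(G,Z_0)=H_j(G_2)\cdot\xi$. Let
$Q_j\se H_j(G_2)$ be generated by the classes $a_1$ if $j=1$, and by the classes
$\cc(a_1,b_1)$ and $\cc(a_1,b_3)$ if $j=2$. We have the relations
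\begin{align*}
u\cdot\xi&=0&&\text{for }u\in H_j(\GL_{n-2}),\\
(\sigma u)\cdot\xi&=-u\cdot\xi&&\text{for }u\in H_j(G_2),\\
\cc(a_1,b_2)\cdot\xi&=\cc(a_3,b_2)\cdot\xi+\cc(a_1,b_3)\cdot\xi,
\end{align*}
where $\sigma$ exchanges the first two coordinates. They follow, in this order, from
$\partial z=0$, from $\sigma\xi=-\xi$, and from $\xi=\partial(e_3,e_2)+\partial(e_1,e_3)$.
Together with the K\"unneth formula they give $H_j(G,Z_0)=Q_j\cdot\xi$.

The K\"unneth formula also gives $H_j(G,C_0)=H_j(G_1)=Q_j\oplus H_j(\GL_{n-1})$. For
$u\in Q_j$ the image of $u\cdot\xi$ in this group is $\sigma u-u$, and
$\sigma u\in H_j(\GL_{n-1})$. So $H_j(G,Z_0)$ maps isomorphically onto a complement of
$H_j(\GL_{n-1})$. Both claims now follow from the long exact sequence of
$0\arr Z_0\arr C_0\arr\z\arr0$.
\end{proof}

\begin{cor}\label{generators}
The group $H_3(\GL)$ is generated by the image of $H_3(\GL_2)$ and the classes
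$\cc(a_i,b_j,c_l)$.
\end{cor}
\begin{proof}
By Proposition~\ref{descent} and the K\"unneth formula, for $n\geq3$ the group $H_3(\GL_n)$
is generated by the images of $H_3(\GL_{n-1})$, $H_3(\rr\times\GL_1)$ and
$\rr\otimes H_2(\GL_{n-1})$. By Propositions~\ref{descent} and~\ref{rank2}(ii),
$H_2(\GL_{n-1})$ is generated by classes $\cc(b_j,c_l)$. Now use induction on $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The second and the third {\it K}-group}\label{K}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $R$ is local, $\SL$ is generated by elementary matrices and $K_1(R)=\rr$. We write
$\{a,b\}$ and $\{a,b,c\}$ for products of units in $K_\ast(R)$. The following general facts
will be used. For (K1) and (K2) see \cite[Chaps.~I, II]{Lo} and \cite[\S8]{Mil}.

\begin{itemize}
\item[(K1)] The universal cover of the $H$-space $B\GL^+$ is $B\SL^+$, and
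$B\GL^+\simeq B\rr\times B\SL^+$. Thus $K_2(R)=H_2(\SL)\simeq H_2(\GL)/H_2(\GL_1)$. Up to
sign, $\{a,b\}$ is the Steinberg symbol $\cc(a_1a_2^{-1},b_1b_3^{-1})$.
\item[(K2)] For a finite connected pointed complex $X$, the pairing that defines the
products makes $[X,B\GL^+]$ a ring without unit, naturally in $X$. A matrix representation
$\psi$ of $\pi_1(X)$ has a class $[\psi]$ in it, additive in direct sums. For
representations of rank one, $[\psi\psi']=[\psi]+[\psi']+[\psi][\psi']$.
\item[(K3)] The Hurewicz map $h:K_3(R)\arr H_3(\SL)$ is surjective with kernel
$\{-1\}\cdot K_2(R)$ \cite[Corollary~5.2]{Su}. This holds for the elementary group of any
ring and does not involve the Bloch group.
\end{itemize}

Van der Kallen's presentation of $K_2(R)$ \cite{vdK} is now immediate.

\begin{prp}\label{k2}
The map $a\otimes b\mt\{a,b\}$ induces an isomorphism $\coker(\lambda)\simeq K_2(R)$.
\end{prp}
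\begin{proof}
Combine Propositions~\ref{rank2}(ii) and~\ref{descent} with (K1), and note that
$\cc(a_1a_2^{-1},b_1b_3^{-1})=\cc(a_1,b_1)-\cc(a_1,b_2)$ in $H_2(\GL)$.
\end{proof}

For rings with many units, the following description of $K_3^\ind(R)$ is obtained in
\cite[\S2]{MM} with the help of homology stability.

\begin{lem}\label{k3}
Let $J\se H_3(\SL)$ be generated by the classes $r_\ast\cc(a_1,b_2,c_2)$. Then $J$ contains
every $r_\ast\cc(a_i,b_j,c_l)$, and $h$ induces an isomorphism
$K_3^\ind(R)\simeq H_3(\SL)/J$.
\end{lem}
\begin{proof}
By (K3) and Proposition~\ref{k2}, $K_3^\ind(R)$ is the quotient of $H_3(\SL)$ by the
classes $h\{a,b,c\}$. So it suffices to show that $r_\ast\cc(a_i,b_j,c_l)$ is zero if
$i=j=l$, and is $-h\{a,b,c\}$ otherwise.

Let $X=(S^1)^3$, and let $\psi:\z^3\arr\GL$ be given by $a_i,b_j,c_l$. Let
$x,y,z\in[X,B\GL^+]$ be the pull-backs of $a,b,c\in\pi_1(B\GL^+)$ along the three
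projections. By (K2), modulo the span of $xy,xz,yz$ we have
\[
[\psi]\equiv x+y+z+\epsilon\,xyz,\qquad[(\det\psi)^{-1}]\equiv-x-y-z-xyz,
\]
where $\epsilon=1$ if $i=j=l$, and $\epsilon=0$ otherwise. Hence
$[r\psi]\equiv(\epsilon-1)xyz$.

The classes $xy,xz,yz$ factor through $S^2$, and $xyz$ is the pull-back of $\{a,b,c\}$
along the collapse $X\arr S^3$. So the last congruence holds in the subgroup $[X,B\SL^+]$.
On this subgroup, taking the image of the fundamental class of $X$ is additive. Indeed
$B\SL^+$ is simply connected, so $H_3(B\SL^+\times B\SL^+)=H_3(\SL)\oplus H_3(\SL)$. This
homomorphism kills $xy,xz,yz$, and it sends $xyz$ to $h\{a,b,c\}$ and $[r\psi]$ to
$r_\ast\cc(a_i,b_j,c_l)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bloch-Wigner exact sequence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

One more lemma is needed for the injectivity statement. Detecting roots of unity by a
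second Chern class is classical (compare \cite{DS}). The use of Brauer lifting is
Quillen's \cite{Qu}, and quaternion subgroups appear in Hutchinson's treatment of finite
fields \cite{Hu}.

Suppose that a homomorphism $R\arr F$ to a field is injective on $\mu(R)$. Then $\mu(R)$ is
a directed union of cyclic groups $\mu_m$ of order $m$. If $m$ is even, the element of
order two in $\mu_m$ is $-1$, since both have the same image in $F$. Let
$\Gamma_m\se\SL_2(R)$ be generated by the matrices $\diag(\xi,\xi^{-1})$, $\xi\in\mu_m$,
together with $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ if $m$ is
even. This is a subgroup of $\GM_2(\mu_m)$, of order $m$ for odd $m$ and of order $2m$ for
even $m$.

\begin{lem}\label{finite}
In this situation, for every subgroup $\Gamma\se\Gamma_m$ the group $H_3(\Gamma)$ is cyclic
of order $|\Gamma|$ and injects into $H_3(\SL)/J$.
\end{lem}
\begin{proof}
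Any embedding $\iota:\mu_m\arr\mathbb{C}^\times$, applied to the nonzero matrix entries,
gives a faithful representation $\theta_\iota:\Gamma\arr\mathrm{SU}(2)$. So $\Gamma$ acts
freely on $S^3$. By the Gysin sequence, $H^4(\Gamma,\z)$ is cyclic of order $|\Gamma|$ and
is generated by the second Chern class of $\theta_\iota$. For finite groups $H^4(-,\z)$ is
naturally the Pontryagin dual of $H_3(-)$. This gives the first claim.

Let $u\in H_3(\Gamma)$ map into $J$. Then $u$ is a linear combination of classes
$r_\ast\cc(a_1,b_2,c_2)$ in $H_3(\GL_n(\Lambda))$, for some $n$ and some finitely generated
subring $\Lambda\se F$. We may assume that $\Lambda$ contains $\xi$ and $(\xi-1)^{-1}$ for
all $\xi\neq1$ in $\mu_m$. The quotient of $\Lambda$ by a maximal ideal is a finite field
$\F$ into which $\mu_m$ injects. Since $\bigwedge^2\F^\times=0$, the classes
$\cc(a_1,b_2,c_2)$ vanish over $\F$. So $u$ maps to zero in $H_3(\GL_n(\F))$.

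Choose an embedding $\iota:\overline{\F}^\times\arr\mathbb{C}^\times$. Green's theorem
\cite[Theorem~1]{Gr} says that summing $\iota$ over the eigenvalues of a matrix defines the
character of a virtual complex representation of $\GL_n(\F)$. Comparing characters, its
restriction to $\Gamma$ is $\theta_\iota$ plus a trivial representation. Its second Chern
class therefore restricts to a generator, and $H^4(\GL_n(\F),\z)\arr H^4(\Gamma,\z)$ is
surjective. Dually, $H_3(\Gamma)\arr H_3(\GL_n(\F))$ is injective, and $u=0$.
\end{proof}

\begin{thm}[Bloch-Wigner exact sequence]\label{main}
Let $R$ be a commutative local ring whose residue field has more than nine elements. There
are exact sequences
\begin{gather*}
T_R\arr K_3^\ind(R)\arr B(R)\arr0,\\
0\arr\tors(\mu(R),\mu(R))_\sigma\arr T_R\arr
H_1(\Sigma_2,\mu_{2^\infty}(R)\otimes\mu_{2^\infty}(R))\arr0.
\end{gather*}
If some homomorphism from $R$ to a field is injective on $\mu(R)$, the first one becomes
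the exact sequence
\[
0\arr\tors(\mu(R),\mu(R))^\sim\arr K_3^\ind(R)\arr B(R)\arr0.
\]
On the subgroup $\tors(\mu(R),\mu(R))\simeq H_3(\mu(R))$, the map to $K_3^\ind(R)$ is then
induced by $\mu(R)\arr\SL_2(R)$, $\xi\mt\diag(\xi,\xi^{-1})$.
\end{thm}
\begin{proof}
The second sequence is Lemma~\ref{monomial}. Identify $K_3^\ind(R)$ with $H_3(\SL)/J$.
Regard the determinant as a map $\GL\arr\GL_1\se\GL$, and define
\[
\pi:H_3(\GL)\arr K_3^\ind(R),\qquad\pi(u)=r_\ast(u-\dt u)\bmod J.
\]
On $H_3(\SL)$ this is the quotient map, because the restriction of $r$ to each $\SL_n$ is
conjugate in $\SL$ to the inclusion. Moreover $\pi$ kills $H_3(\GL_1)$ and, by
Lemma~\ref{k3}, all classes $\cc(a_i,b_j,c_l)$. So by Corollary~\ref{generators} its
restriction $\pi_2$ to $H_3(\GL_2)$ is surjective.

By Corollary~\ref{stable}, $\rho$ induces a map $\bar\rho:K_3^\ind(R)\arr\ppp(R)$ with
$\bar\rho\circ\pi_2=\rho_2$. Proposition~\ref{rank2}(i) now shows that $\bar\rho$ has image
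$B(R)$, and that its kernel is the image of $H_3(\GM_2)$. The images of $M$ and
$H_3(\Sigma_2)$ in $H_3(\GL_2)$ lie in the subgroup generated by $H_3(\GL_1)$ and the
classes $\cc(a_i,b_j,c_l)$. Hence $H_3(\GM_2)\arr K_3^\ind(R)$ factors through $T_R$. This
gives the first sequence.

Now assume that $\mu(R)$ injects into a field as in the statement. By
Lemma~\ref{monomial}, $T_R=\TT(\mu(R))=\varinjlim\TT(\mu_m)$ and
$|\TT(\mu_m)|\leq|\Gamma_m|$. By Lemma~\ref{finite} the composite
\[
H_3(\Gamma_m)\arr\TT(\mu_m)\arr K_3^\ind(R)
\]
is injective, and its source is cyclic of order $|\Gamma_m|$. So the first map is
bijective. Thus $\TT(\mu_m)$ is cyclic and injects into $K_3^\ind(R)$.

Lemma~\ref{finite} also applies to the subgroup $\{\diag(\xi,\xi^{-1})\}\simeq\mu_m$ of
$\Gamma_m$, which lies in $\mu_m\times\mu_m$. It shows that the composite
\[
H_3(\mu_m)\arr\tors(\mu_m,\mu_m)\arr\TT(\mu_m)\arr K_3^\ind(R)
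\]
is injective. The first two groups have order $m$, so the first map is bijective and the
second is injective.

In the limit, $T_R$ injects into $K_3^\ind(R)$ and is a directed union of finite cyclic
groups. It contains $\tors(\mu(R),\mu(R))\simeq H_3(\mu(R))$, on which the map is as
stated. The quotient $H_1(\Sigma_2,\mu_{2^\infty}(R)\otimes\mu_{2^\infty}(R))$ is $\z/2$ if
$\mu_{2^\infty}(R)$ is finite and nontrivial, and is zero otherwise. In the former case the
only element of order two of $T_R$ lies in $\tors(\mu(R),\mu(R))$, so the extension does
not split. Therefore $T_R\simeq\tors(\mu(R),\mu(R))^\sim$.
\end{proof}

Splicing the theorem with Proposition~\ref{k2} gives the longer sequence displayed in the
introduction.

\end{document}
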